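\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\topo}{\mathrm{top}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\half}{[\tfrac12]}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
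\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Gysin maps and the Conner--Floyd isomorphism]
{K-homology orientations, Gysin maps\\ and the Conner--Floyd isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Albin, Banagl and Piazza proved that the analytic and topological Gysin maps in K-homology agree for normally nonsingular inclusions and for fiber bundles with compact Lie structure group. We give a short proof in the same generality. Sullivan's Conner--Floyd isomorphism presents topological K-homology, away from $2$, by orientation classes of smooth manifolds. On these generators both bundle transfers are given by pulling back the bundle. Inclusions reduce to the case of vector bundles. The same argument covers K-oriented inclusions, without inverting $2$.
\end{abstract}

\maketitle

\section{Introduction}

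This paper concerns the comparison theorem of Albin, Banagl and Piazza \cite{ABP2}. In \cite{ABP1} these authors use families of signature operators to define Gysin maps $f^!_\an$ in analytic K-homology with $2$ inverted. Sullivan's Thom classes define Gysin maps $f^!_\topo$ in $\KO\half$-homology, studied by Banagl in \cite{Ban}. The two theories are related in \cite{ABP2} by a natural transformation
\[
\lambda=\Phi\circ c\circ(\Psi^2)^{-1}:\KO^\topo_*(-)\half\longrightarrow \K^\an_*(-)\half .
\]
Here $\Psi^2$ is the stable Adams operation, $c$ is complexification, and $\Phi=\kappa\circ\varphi^{-1}$ identifies topological with analytic K-homology by way of Jakob's geometric cycles \cite{Jak}. There is also an integral version $\lambda_c:\K^\topo_*\to\K^\an_*$, built from $\Spin^c$ Dirac operators. We give a new proof of the following result \cite[Theorems 5.2, 6.6 and 7.4]{ABP2}.

\begin{thm}\label{thm:main}
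Let $B$ and $Y$ be compact spaces homotopy equivalent to finite CW complexes.
\begin{enumerate}[\rm(a)]
\item If $g:B\hookrightarrow Y$ is a normally nonsingular inclusion with oriented normal bundle, then $\lambda\, g^!_\topo=g^!_\an\,\lambda$.
\item If the normal bundle has a $\Spin^c$ structure, then the $\Spin^c$ Gysin maps satisfy $\lambda_c\, g^!_\topo=g^!_\an\,\lambda_c$.
\item If $p:X\to B$ is an oriented fiber bundle with closed smooth fiber and compact Lie structure group, then $\lambda\, p^!_\topo=p^!_\an\,\lambda$.
\end{enumerate}
\end{thm}

The proof in \cite{ABP2} first constructs $\kappa$, using the calculus of correspondences and a case analysis of vector bundle modifications. It then describes Gysin restriction on Jakob's cycles by transversality and compares that description with both Gysin maps. For (c) it factors the analytic transfer through an embedding, using the functoriality theorem of \cite{ABP1}.

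Two observations replace these steps. First, by Sullivan's Conner--Floyd isomorphism, $\lambda$ can be \emph{defined} by requiring that it send the topological orientation class of each smooth manifold to the analytic one. The only relations to check are bordism and multiplication by a closed manifold. Second, the inverse of a Thom isomorphism is easier to compute than the Thom isomorphism itself, since it pulls cycles back and so needs no transversality. Indeed, let $p:X\to B$ be a vector bundle or a bundle as in (c), and let $f:M\to B$ be a map from a closed oriented manifold, covered by $\tilde f:f^*X\to X$. Then
\begin{equation}\label{eq:idea}
p^!\,f_*[M]=\tilde f_*[f^*X]
\end{equation}
in both theories, and the theorem follows. Because the structure group is compact, the analytic half of \eqref{eq:idea} is a Kasparov product of two operators that anticommute exactly.

No result of \cite{ABP1,ABP2} is used. For (a) and (c) we quote Sullivan's theorem, which is already background for \cite{ABP2}, Kucerovsky's criterion for Kasparov products, and textbook properties of Thom classes and Dirac operators. For (b), the theorem of Hopkins and Hovey takes the place of Sullivan's, and the Atiyah--Singer theorem takes the place of Hodge theory.

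Several ingredients have earlier sources. Testing statements in $\KO\half$ on oriented manifolds is Sullivan's method \cite{Sul}; Randal-Williams \cite{RWi} applies it to the family signature theorem. The map from bordism to K-homology given by the signature operator is studied by Rosenberg and Weinberger \cite{RW}, and is compared with Sullivan's orientation in \cite{LNS} and \cite{ABP1}. The description of transfer in bordism by pull-back is classical, cf.\ \cite{Boa}. Lemma \ref{lem:product} is a special case of the functoriality theorems of Connes--Skandalis \cite{CS} and Hilsum \cite{Hil}. Our direct proof of it applies Kucerovsky's criterion, as in \cite{KvS}, to the operator used in the multiplicativity axiom of \cite{AS} and in \cite[Proposition 3.6]{BHS}. What is new here is the reduction of Theorem \ref{thm:main} to \eqref{eq:idea}.

Section \ref{sec:funct} proves the analytic half of \eqref{eq:idea} and Section \ref{sec:lambda} constructs $\lambda$. Sections \ref{sec:incl} and \ref{sec:sub} treat inclusions and fiber bundles. Section \ref{sec:jakob} is a supplement: it deduces that $\kappa$ is a well-defined isomorphism, so that even the original formula for $\lambda$ is justified independently of \cite{ABP2}.

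\subsection{Notation}
Spaces are locally compact, Hausdorff and, as the Kasparov product requires, second countable. Topological homology is applied only to spaces $Z$ whose one-point compactification $Z^+$ has the pointed homotopy type of a finite complex, and $h_*(Z)$ means $\widetilde h_*(Z^+)$. Thus the homology of the total space of a vector bundle is the reduced homology of its Thom space. This matches the convention $\K^\an_*(Z)=\KK^*(C_0(Z),\C)$. In both theories, proper maps induce push-forwards and open inclusions induce restrictions, denoted $\rho$. Both operations come from pointed maps of compactifications.

We treat two cases at once:
\[
\begin{array}{c|c|c|c|c|c|c}
 &\text{structure}&R&h&\Lambda=h_*(\pt)&\varepsilon:\Lambda\to R&w_n\\ \hline
\text{(O)}&\text{orientation}&\Z\half&\KO\half&R[a^{\pm1}]&a\mapsto 1/4&2^{-\lfloor n/2\rfloor}\\
\text{(C)}&\Spin^c&\Z&\K&R[\beta^{\pm1}]&\beta\mapsto1&1
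\end{array}
\]
Here $\beta$ is the Bott element, $c(a)=\beta^2$, and $\varepsilon$ is a ring homomorphism. A manifold or vector bundle is \emph{structured} if it carries the indicated structure, and $\Omega_*$ denotes bordism of structured manifolds. We put $h^\an_*=\K^\an_*\otimes R$, graded modulo $2$. Total spaces of bundles are structured with the fiber first. The signs in Thom and suspension isomorphisms are those for which orientation classes correspond, as in \cite{ABP2}.

\section{Functoriality results}\label{sec:funct}

\subsection{Analytic orientation classes}
To avoid distinguishing parities we use $n$-graded Dirac bundles \cite[\S3]{BHS}. These are graded Clifford module bundles with a commuting right action of the complex Clifford algebra $\Cl_n$. All operators below commute with these right actions, which we omit from the notation.

A structured Euclidean bundle $W$ of rank $n$ has such a Dirac bundle $E(W)$. In case (C) it is associated to the left action of $\Spin^c(n)$ on $\Cl_n$. In case (O) it is associated to $\Cl_n\otimes S_n$, where $S_n$ is the ungraded spin representation, of dimension $1/w_n$; the action of $\Spin(n)$ on this tensor product descends to $\SO(n)$. This is the classical description of the signature operator as the Dirac operator with coefficients in the spinors, cf.\ \cite[II.6]{LM}. We have $\Cl_{n+n'}=\Cl_n\hot\Cl_{n'}$, and $S_{n+n'}$ restricts to a multiple of $S_n\otimes S_{n'}$. Counting dimensions,
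\begin{equation}\label{eq:sum}
E(W\oplus W')\ \text{ is the sum of }\ \frac{w_nw_{n'}}{w_{n+n'}}\ \text{ copies of }\ E(W)\hot E(W').
\end{equation}

For a structured $n$-manifold $N$ without boundary, let $D_N$ be a Dirac operator on $E_N=E(TN)$ and put
\[
[N]_\an=w_n[D_N]\in h^\an_n(N).
\]
In case (O) this is the class $\sign_K(N)$ of \cite{ABP2}. Classes of Dirac operators do not depend on the metric or on terms of order zero. They are compatible with restriction to open subsets, and the connecting map sends them to the classes of the boundary Dirac bundles; see \cite[Chapters 10, 11]{HR} and \cite[Theorem 3.5]{BHS}. By \eqref{eq:sum} with $W=\R$, the connecting map therefore sends the orientation class of the interior of a compact manifold to that of its boundary. By exactness, $[M,f]\mapsto f_*[M]_\an$ is a well-defined homomorphism $\Omega_*(B)\to h^\an_*(B)$; cf.\ \cite[Theorem 2]{RW}.

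\subsection{Analytic Gysin maps}
Let $P\to B$ be a principal bundle over a compact space, with compact Lie group $G$. Let $F$ be a closed Riemannian $d$-manifold or Euclidean space $\R^d$, with an isometric $G$-action (linear in the second case) and a $G$-equivariant structure. Put $p:X=P\times_GF\to B$. Every structured vector bundle has this form. So does every bundle in Theorem \ref{thm:main}(c), over each component of $B$: average a metric on $F$, and reduce $G$ to its orientation-preserving subgroup.

The $G$-invariant operator $D_F$ acts fiberwise on the Hilbert $C(B)$-module $\mathcal E_p$ of continuous sections of $P\times_GL^2(F;E_F)$. The analytic Gysin map is, by definition,
\[
p^!_\an=\Sigma(p)\otimes_{C(B)}-\,,\qquad
\Sigma(p)=w_d\,[\mathcal E_p,D_F]\in\KK^d(C_0(X),C(B))\otimes R .
\]

Now let $f:M\to B$ be a continuous map from a closed structured $n$-manifold, and fix a smooth structure on the principal bundle $f^*P$. Throughout the paper we write
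\[
N=f^*P\times_GF,\qquad q:N\to M,\qquad \tilde f:N\to X
\]
for the pull-back and its two projections. Then $N$ is a structured smooth manifold and $\tilde f$ is proper.

\begin{lemma}\label{lem:product}
We have $q^!_\an[M]_\an=[N]_\an$.
\end{lemma}

\begin{proof}
We use Kucerovsky's criterion \cite[Theorem 13]{Kuc}. Let $(\mathcal E,D_1)$, $(H,D_2)$ and $(\mathcal E\hot H,D)$ be unbounded Kasparov modules with nondegenerate left actions, and put $T_e\xi=e\hot\xi$. Then the third module represents the product of the first two, provided that:
\begin{enumerate}[(i)]
\item for homogeneous $e$ in a dense subspace of $\mathcal E$, the operators $DT_e-(-1)^{|e|}T_eD_2$ and $D_2T_e^*-(-1)^{|e|}T_e^*D$ are defined and bounded on $\Dom D_2$ and $\Dom D$, respectively;
\item $\Dom D\subset\Dom(D_1\hot1)$;
\item $\langle (D_1\hot1)s,Ds\rangle+\langle Ds,(D_1\hot1)s\rangle\geq0$ for $s\in\Dom D$.
\end{enumerate}

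Choose a connection on $f^*P$. It splits $TN=T^vN\oplus q^*TM$ and gives $N$ a complete metric. Put $E=E(T^vN)\hot q^*E_M$, so that $L^2(N;E)=\mathcal E_q\hot_{C(M)}L^2(M;E_M)$. Sections of $E$ are $G$-invariant sections of $E_F\hot E_M$ over $F\times f^*P$. Write $D_M=\sum_i v_i\cdot\nabla_{v_i}$ in local orthonormal frames, and let $\widetilde D_M$ be the operator on $f^*P$ obtained by differentiating along the horizontal lifts $\tilde v_i$ instead. It is $G$-invariant. It is also symmetric, because horizontal flows preserve Haar measure on the fibers, so that $\tilde v_i$ has the same divergence as $v_i$. The operators
\[
D_v=D_F\hot1,\qquad D_h=1\hot\widetilde D_M
\]
are odd and act in separate variables, so they anticommute. Their sum $D$ is a Dirac operator for $E$, and is essentially self-adjoint on $C_c^\infty(N;E)$ by completeness.

For $s\in C_c^\infty(N;E)$, anticommutation gives
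\[
\|Ds\|^2=\|D_vs\|^2+\|D_hs\|^2,\qquad
\langle D_vs,Ds\rangle+\langle Ds,D_vs\rangle=2\langle D_vs,D_vs\rangle\ge0 .
\]
Passing to closures proves (ii) and (iii). For $e\in C_c^\infty(N;E(T^vN))$ and smooth $\xi$, the Leibniz rule gives
\[
D(e\hot\xi)-(-1)^{|e|}e\hot D_M\xi
=D_Fe\hot\xi+(-1)^{|e|}\sum_i\tilde v_i(e)\hot v_i\cdot\xi ,
\]
whose $L^2$-norm is bounded by a multiple of $\|\xi\|$. Passing to closures and taking adjoints proves (i). Hence $\Sigma(q)\otimes[M]_\an=w_dw_n[D]$, which equals $w_{d+n}[D_N]$ by \eqref{eq:sum}.
\end{proof}

Taking $G$ trivial, we obtain for closed structured manifolds $V$ and $M$ the formula
\begin{equation}\label{eq:cross}
[V\times M]_\an=[V]_\an\times[M]_\an .
\end{equation}

\begin{prop}\label{prop:an}
We have $p^!_\an f_*[M]_\an=\tilde f_*[N]_\an$.
\end{prop}

\begin{proof}
The products $\Sigma(p)\otimes_{C(B)}[f^*]$ and $[\tilde f^*]\otimes_{C_0(N)}\Sigma(q)$ are $w_d$ times the same cycle, namely $(\mathcal E_q,D_F)$ with $C_0(X)$ acting through $\tilde f$. So $p^!_\an f_*=\tilde f_*q^!_\an$, and Lemma \ref{lem:product} applies.
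\end{proof}

\section{Topological orientation classes and the homomorphism \texorpdfstring{$\lambda$}{lambda}}\label{sec:lambda}

\subsection{Bordism description of K-homology}
The Sullivan orientation $\mathrm{MSO}\to\KO\half$ and the Atiyah--Bott--Shapiro orientation $\mathrm{MSpin}^c\to\K$ are maps of ring spectra; for the former see \cite[\S3]{Ban}. They provide natural Thom classes for structured vector bundles. They also provide a class $[N]_h\in h_*(N)$ whenever $N$ is the interior of a compact structured manifold. In case (O) this is Sullivan's class $\Delta_\SO(N)$. These classes are compatible with products and with restriction to open submanifolds of the same kind. For a smooth structured vector bundle over a closed structured manifold, the Thom isomorphism sends the class of the total space to that of the base. See \cite[Chapter V]{Rud} for these general properties of orientations.

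For a structured vector bundle $\pi:X\to B$ of rank $r$, let
\[
\pi^!_\topo:h_*(B)\longrightarrow h_{*+r}(X)
\]
be the inverse of the cap product with the Thom class. Naturality of the Thom class and the last property above give, with $N=f^*X$ as before,
\begin{equation}\label{eq:thom}
\pi^!_\topo f_*[M]_h=\tilde f_*[N]_h .
\end{equation}

Let $\chi:\Omega_*(\pt)\to\Lambda$ send $V$ to the push-forward of $[V]_h$ to a point. In case (O), $\chi(V)=\sigma(V)a^k$ if $\dim V=4k$, where $\sigma$ is the signature, and $\chi(V)=0$ otherwise. In case (C), $\chi(V)$ is $\beta^k$ times the topological index of $D_V$ if $\dim V=2k$, and is $0$ otherwise. We quote the following purely topological result.

\begin{thm}[Sullivan; Hopkins--Hovey]\label{thm:CF}
If $B$ is compact and homotopy equivalent to a finite complex, then
\[
\Lambda\otimes_{\Omega_*(\pt)}\Omega_*(B)\longrightarrow h_*(B),\qquad t\otimes[M,f]\longmapsto t\cdot f_*[M]_h,
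\]
is an isomorphism, where $\Omega_*(\pt)$ acts on $\Lambda$ through $\chi$.
\end{thm}

For case (O) see \cite{Sul} and \cite[p.~85]{MM}; it is stated in this form in \cite[\S3]{RWi}. Case (C) is \cite[Theorem 1]{HH}.

\subsection{The homomorphism to analytic K-homology}

\begin{prop}\label{prop:lambda}
There is a unique homomorphism $\lambda:h_*(Z)\to h^\an_*(Z)$, natural for pointed maps of $Z^+$, such that
\begin{equation}\label{eq:lambda}
\lambda(t\cdot[M]_h)=\varepsilon(t)\,[M]_\an
\end{equation}
for all $t\in\Lambda$ and all closed structured manifolds $M$. Formula \eqref{eq:lambda} also holds when $M$ is the interior of a compact structured manifold.
\end{prop}

\begin{proof}
For compact $Z$ we must send $t\otimes[M,f]$ to $\varepsilon(t)f_*[M]_\an$, and we have seen that this depends only on the bordism class of $(M,f)$. By \eqref{eq:cross}, replacing $M$ by $V\times M$ multiplies $f_*[M]_\an$ by the index $\ind[V]_\an\in R$, taken to be $0$ in odd dimensions. So by Theorem \ref{thm:CF} it suffices to check that
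\[
\ind[V]_\an=\varepsilon(\chi(V)).
\]
In case (O), Hodge theory shows that $D_V$ has index $\sigma(V)$ in dimension $4k$ and $0$ in dimension $4k+2$, and $w_{4k}=4^{-k}=\varepsilon(a^k)$. In case (C) the equality is the Atiyah--Singer theorem \cite{AS}. Naturality is clear on generators.

In either theory, the group of a general $Z$ is the quotient of the group of the compact space $Z^+$ by that of its base point. This extends $\lambda$ uniquely. Finally, the interior of a compact manifold is open in its double. Restricting \eqref{eq:lambda} from the double proves the last assertion.
\end{proof}

This is the map $\lambda$ of \cite{ABP2} in case (O), and their $\lambda_c$ in case (C). To see this, let $\gamma:h\to\K\otimes R$ be the ring map $c(\Psi^2)^{-1}$ in case (O) and the identity in case (C). Put $[M]_\K=\gamma[M]_h$. The map of \cite{ABP2} is $\kappa\varphi^{-1}\gamma$, where $\varphi$ and $\kappa$ are given on a Jakob cycle $(M,x,f)$, with $x\in\K^*(M)\otimes R$ of even degree, by
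\begin{equation}\label{eq:jakob}
\varphi(M,x,f)=f_*(x\cap[M]_\K),\qquad \kappa(M,x,f)=f_*(x\cap[M]_\an).
\end{equation}
In the second formula $x$ is moved to degree $0$ by Bott periodicity, and the cap product twists the operator by $x$. Since $\Psi^2a=4a$, we have $\gamma(t)=\varepsilon(t)\beta^j$ for $t$ of degree $2j$. Hence $\gamma(t\cdot f_*[M]_h)=\varphi(M,\varepsilon(t)\beta^j,f)$, and $\kappa$ sends this cycle to $\varepsilon(t)f_*[M]_\an$. So the two maps agree on generators.

\section{Compatibility of Gysin maps for oriented and K-oriented inclusions}\label{sec:incl}

An inclusion $g:B\hookrightarrow Y$ is \emph{normally nonsingular} if $B$ has an open neighborhood in $Y$ that is identified with the total space of a vector bundle $\pi:X\to B$, with $B$ as the zero section. Suppose that this bundle is structured. In both theories the Gysin map is, by definition, restriction to $X$ followed by the Thom isomorphism:
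\begin{equation}\label{eq:g}
g^!_\topo=(\pi^!_\topo)^{-1}\circ\rho,\qquad g^!_\an=(\pi^!_\an)^{-1}\circ\rho .
\end{equation}
The invertibility of $\Sigma(\pi)$, for which see \cite{Hil} and \cite{CS}, enters only through this definition.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(a)} and {\rm(b)}]
By Theorem \ref{thm:CF}, the group $h_*(B)$ is generated by the classes $y=t\cdot f_*[M]_h$. The manifold $N=f^*X$ is the interior of a disc bundle, and $\pi^!_\topo$ is $\Lambda$-linear. So \eqref{eq:thom}, Proposition \ref{prop:lambda} and Proposition \ref{prop:an} give
\begin{equation}\label{eq:key}
\lambda\,\pi^!_\topo\, y=\lambda\bigl(t\cdot\tilde f_*[N]_h\bigr)
=\varepsilon(t)\,\tilde f_*[N]_\an
=\varepsilon(t)\,\pi^!_\an f_*[M]_\an=\pi^!_\an\,\lambda\, y .
\end{equation}
Thus $\lambda\pi^!_\topo=\pi^!_\an\lambda$. Since $\lambda$ commutes with $\rho$ by naturality, \eqref{eq:g} gives $\lambda g^!_\topo=g^!_\an\lambda$.
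\end{proof}

\section{The submersive case}\label{sec:sub}

Let $p:X=P\times_GF\to B$ be as in Theorem \ref{thm:main}(c). We recall the topological transfer, as defined in \cite[\S7.1]{ABP2}. Embed $F$ equivariantly in an orthogonal representation $U$ of $G$, and identify its normal bundle $\nu_F$ with an invariant tubular neighborhood. Choose a vector bundle $\zeta$ over $B$ and a trivialization of
\[
\omega:W=(P\times_GU)\oplus\zeta\longrightarrow B .
\]
The trivialization orients $W$ and identifies $\omega^!_\topo$ with the suspension isomorphism. The total space of the vector bundle
\[
\pi:\nu=(P\times_G\nu_F)\oplus p^*\zeta\longrightarrow X
\]
is an open subset of $W$, and $\nu$ is oriented by $\nu\oplus T^vX=p^*W$. The transfer is the composition
\begin{equation}\label{eq:transfer}
p^!_\topo:\ h_*(B)\xrightarrow{\ \omega^!_\topo\ }h_*(W)\xrightarrow{\ \rho\ }h_*(\nu)\xrightarrow{\ (\pi^!_\topo)^{-1}\ }h_*(X).
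\end{equation}

\begin{lemma}\label{lem:top}
We have $p^!_\topo f_*[M]_h=\tilde f_*[N]_h$.
\end{lemma}

\begin{proof}
All of these data pull back along $f$, and each map in \eqref{eq:transfer} commutes with the resulting push-forwards. So we may assume that $B=M$, $f=\id$, $X=N$ and that $P$ is smooth. Give $\zeta$ a smooth structure. Then $W$ and $\nu$ are smooth oriented vector bundles, and $\nu\subset W$ is an orientation-preserving smooth open embedding. The trivialization need not be smooth, since it enters \eqref{eq:transfer} only through the orientation of $W$. The three maps now send
\[
[M]_h\longmapsto[W]_h\longmapsto[\nu]_h\longmapsto[N]_h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(c)}]
The computation \eqref{eq:key} holds with $p$ in place of $\pi$, using Lemma \ref{lem:top} in place of \eqref{eq:thom}.
\end{proof}

\section{Comparison with Jakob's description of K-homology}\label{sec:jakob}

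Jakob's group is generated by cycles $(M,x,f)$ modulo additivity, bordism and vector bundle modification, and his theorem \cite[Theorem 2.3.3]{Jak} says that $\varphi$ is an isomorphism from it to $k_*=\K^\topo_*\otimes R$. The expression $\kappa\varphi^{-1}\gamma$ presupposes that $\kappa$ respects these relations. We show that this follows from the construction above.

In case (C) put $\Phi=\lambda$. In case (O), the map $(y,y')\mapsto\gamma y+\beta\gamma y'$ from $h_n\oplus h_{n-2}$ to $k_n$ is an isomorphism of homology theories, as one sees on coefficients. We put $\Phi(\gamma y+\beta\gamma y')=\lambda y+\lambda y'$. In both cases $\Phi:k_*\to h^\an_*$ is natural, $\Phi\gamma=\lambda$, and
\[
\Phi(\beta^jf_*[M]_\K)=f_*[M]_\an .
\]
For compact $B$ these classes generate $k_*(B)$ over $R$. Hence $\Phi$ preserves cross products, by \eqref{eq:cross}.

\begin{prop}\label{prop:kappa}
The map $\Phi$ is an isomorphism, and $\kappa=\Phi\varphi$ on every cycle. Hence $\kappa$ is a well-defined isomorphism on Jakob's group.
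\end{prop}

\begin{proof}
By \eqref{eq:key} for trivial line bundles, $\Phi$ commutes with suspension. It is therefore a morphism of homology theories. It is bijective on a point, and hence on all finite complexes.

For $x$ of odd degree, $\kappa(M,x,f)$ is defined in \cite{ABP2} as the value of $\kappa$ on a vector bundle modification whose class has even degree. That modification has the same image under $\varphi$. So by \eqref{eq:jakob} it suffices to prove that
\begin{equation}\label{eq:cap}
\Phi(x\cap[M]_\K)=x\cap[M]_\an\qquad\text{for } x\in\K^0(M).
\end{equation}
If $M$ has a boundary, the classes are those of its interior; we extend $x$ to the double by the fold map and restrict. So let $M$ be closed. By linearity we may take $x=e^*Q$, where $e:M\to\Gr$ is a map to a complex Grassmannian and $Q$ is the tautological bundle.

For a class $z$ on $M\times\Gr$, in either theory, put $z/Q=\pr_{1*}(\pr_2^*Q\cap z)$. We claim that $\Phi(z/Q)=(\Phi z)/Q$. Since $\Gr$ has only even cells, the K\"unneth theorem lets us assume that $z=y\times b_*[V]_\K$, for a map $b:V\to\Gr$ from a closed structured manifold of even dimension. The two sides are then $\Phi y$ multiplied by $\langle b^*Q,[V]_\K\rangle$, with $\beta$ set to $1$, and by $\ind(b^*Q\cap[V]_\an)$. These numbers agree by the Atiyah--Singer theorem \cite{AS}. In case (O) both are
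\[
\int_V\operatorname{ch}(b^*Q)\sum_j4^{-j}L_j(V),
\]
because Sullivan's class has Pontrjagin character $L(V)\cap[V]$ (see \cite[\S3]{Ban}) and $(\Psi^2)^{-1}$ divides its $j$-th term by $4^j$.

Now take $z=(\id,e)_*[M]_\K$. The projection formula $u_*(u^*Q'\cap y)=Q'\cap u_*y$ turns the claim into \eqref{eq:cap}. In the analytic theory, for $u:Z\to Z'$, that formula is the bimodule identity $\Gamma(Q')\otimes_{C(Z')}C(Z)=\Gamma(u^*Q')$.
\end{proof}

\begin{remark}
The isomorphism $\Phi$ of case (O) is the localization of the classical one, that of case (C). So either may be used in the formula $\lambda=\Phi c(\Psi^2)^{-1}$. Indeed, by the Pontrjagin--Thom construction, $\K^\topo_*(B)$ is generated by classes $\beta^jf_*(x\cap[M]_\K)$ with $M$ stably framed and $x\in\K^0(M)$. For such $M$, of dimension $n$, the classes $[M]_\K$ of the two cases are both the image of the fundamental class in stable homotopy. The classes $[M]_\an$ differ by cap product with $w_nS$, where $S$ is the ungraded spinor bundle. The spinor bundle of the trivialized bundle $TM\oplus\R^{2m}$ is $2^mS$, so $w_nS=1$ in $\K^0(M)\half$. Now apply \eqref{eq:cap} in both cases.
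\end{remark}

\end{document}
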